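# Finite localization length of a soliton at a non-magnetic impurity without bond-dimerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-magnetic impurity is shown to bind a soliton in the $J_0$-$J_1$-$J_2$-$J_3$ double-spin-chain model even when the gap is due to frustration alone. We treat the exactly dimerized case $J_3=J_0+J_1$. For $7/3\le J_1/J_0\le 5/2$, we prove in the full Hilbert space that the ground state is exponentially localized at the impurity, uniformly in the system size and in the dimerization $J_2-J_3\ge0$. The power law $\xi\sim(J_2-J_3)^{-1/3}$ therefore fails there. We also solve the variational problem in the nearest-neighbor dimer basis exactly for every $J_1/J_0$. In that basis the length saturates for $1.115<J_1/J_0<5.286$. Outside this interval the power law holds with a corrected mass, and below it we obtain the phase shift in closed form.

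---

A few non-magnetic impurities can turn a spin-gapped compound into an antiferromagnet. This has been observed in the ladder SrCu$_2$O$_3$ and in the spin-Peierls compound CuGeO$_3$ [1]. Each impurity releases a spin 1/2, called a soliton, and the extent $\xi$ of the soliton controls its coupling to the others.

The accepted picture in a spontaneously dimerized chain is that only an explicit bond-dimerization $\delta$ holds the soliton. It produces a linear potential, an Airy wave function, and $\xi\sim\delta^{-1/3}$ [2,3]. Nakamura [4] derived this law for the general double-spin-chain model in the dimer basis of Shastry and Sutherland [5]. His result is $\xi\simeq4.663\,(m\delta)^{-1/3}-a$, where $m$ is the soliton mass and $a$ is a fitted phase shift. He concluded that $\xi$ diverges when frustration is the origin of the gap.

Later variational and density-matrix renormalization-group studies of the chain with two equal legs support this law [6,7]. Numerical work on isolated chains found no binding to a spin-0 impurity [8] and no induced free spins at the Majumdar-Ghosh point [9]. Localization at $\delta=0$ was seen in Ref. [4] only in a variational calculation for the incommensurate phase.

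The analytic treatments either cut the chain at the impurity or neglect the impurity terms. In a double chain, however, one bond survives across the empty site, and the soliton can pass through it. In this paper, we show that this passage can bind the soliton at $\delta=0$ in the exactly dimerized phase. We first solve the dimer-basis problem exactly. We then prove the binding with no restriction on the states, by placing the energy of a trial state below a lower bound for the continuum.

We consider the Hamiltonian of Ref. [4],

$$
\mathcal H=\sum_{n=-N}^{N-1}\left(J_0\,\boldsymbol\sigma_n\!\cdot\boldsymbol\sigma_{n+1}+J_1\,\boldsymbol\tau_n\!\cdot\boldsymbol\tau_{n+1}+J_3\,\boldsymbol\tau_n\!\cdot\boldsymbol\sigma_{n+1}\right)+\sum_{n=-N}^{N}J_2\,\boldsymbol\sigma_n\!\cdot\boldsymbol\tau_n ,\tag{1}
$$

with all terms containing $\boldsymbol\sigma_0$ removed. We set $J_0=q>0$, $J_1=p>0$, $J_3=p+q$ and $J_2=J_3+\delta$ with $\delta\ge0$. We relabel the spins as $\mathbf S_{2n}=\boldsymbol\sigma_n$ and $\mathbf S_{2n+1}=\boldsymbol\tau_n$.

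Let $t_{jk}=\mathbf S_j\cdot\mathbf S_k+3/4$ be the triplet projector. Let $h_{jkl}=t_{jk}+(\mathbf S_j+\mathbf S_k)\cdot\mathbf S_l$, which is $3/2$ times the projector onto total spin 3/2. As for the pure system [10], the Hamiltonian is a sum of non-negative terms up to a constant:

$$
\mathcal H=H_0+\delta\mathcal N,\qquad H_0=p\,t_{-1,1}+K_++K_-,\qquad K_+=q\,t_{12}+p\,h_{123}+q\,h_{234}+p\,h_{345}+\cdots .\tag{2}
$$

Here $K_-$ is the mirror image of $K_+$, and $\mathcal N$ counts the triplets on the $J_2$ bonds.

A half chain can be divided into pairs, which we call rungs, in two ways. Pattern A is $(2,3),(4,5),\dots$ and pattern B is $(1,2),(3,4),\dots$, or their mirror images. The $J_2$ bonds form pattern A on the right and pattern B on the left.

We number the rungs outward by $n=1,2,\dots$. The *level* $X_\pm$ of a side is the number of its outermost triplet rung, or zero if there is none. We put $X=\max(X_+,X_-)$. Equation (2) is understood on states with finitely many triplets. The finite chain (1) is its projection onto $X\le N$, because a coupling to a singlet rung has zero expectation value.

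Our main result is the following. *If $7/3\le J_1/J_0\le5/2$, there is a constant $C$ such that every ground state of Eq. (1), for every $N$ and every $\delta\ge0$, satisfies*

$$
\left\langle e^{2X/\xi_0}\right\rangle\le C,\qquad \xi_0=24 .\tag{3}
$$

*At $J_1/J_0=5/2$ one may take $\xi_0=11$.*

It follows that $|\langle S^z_j\rangle|\le\sqrt C\,e^{-n/\xi_0}$ on the $n$th rung. The number of spins is odd, so a non-zero moment is bound to the impurity even at $\delta=0$.

All matrix elements below come from a few rules. For each rung define $\mathbf L=\mathbf S^{\rm in}+\mathbf S^{\rm out}$ and $\mathbf D=\mathbf S^{\rm in}-\mathbf S^{\rm out}$, where $\mathbf S^{\rm in}$ is the spin nearer to the impurity. The operator $\mathbf D$ interchanges the singlet $s$ and the triplet $t$. Write $tt_J$ for two triplets of total spin $J$. Then $\mathbf L\cdot\mathbf L'=-2,-1,1$ for $J=0,1,2$. The non-zero elements of the other products have the moduli

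$$
|\langle tt_1|\mathbf L\!\cdot\!\mathbf D'|ts\rangle|=|\langle tt_1|\mathbf D\!\cdot\!\mathbf L'|st\rangle|=\sqrt2,\quad
|\langle tt_0|\mathbf D\!\cdot\!\mathbf D'|ss\rangle|=\sqrt3,\quad
|\langle st|\mathbf D\!\cdot\!\mathbf D'|ts\rangle|=1 .\tag{4}
$$

With $t_n$ the triplet projector of rung $n$, the triangles $h$ of a half chain are of two kinds:

$$
T_n=t_n+\tfrac12\mathbf L_n\cdot(\mathbf L_{n+1}+\mathbf D_{n+1}),\qquad T'_n=t_n+\mathbf S^{\rm out}_{n-1}\cdot\mathbf L_n .\tag{5}
$$

Their weights $(u,v)$ are $(q,p)$ in pattern A and $(p,q)$ in pattern B. The triangle $T'_1$ is $h_{123}$ in A and is absent in B. A level $n\ge1$ is raised only by the term $(u/2)\mathbf L_n\cdot\mathbf D_{n+1}$.

We begin with the dimer basis. Let $\psi_0$ have an up spin at site 1 and singlets on all $J_2$ bonds. Let $\psi_{\pm n}$ have the up spin on the outer site of rung $n$ of the right or the left side, with the other spins paired consecutively. We fix the phases by $(1-t_n)\psi_{\pm n}=\psi_{\pm(n-1)}/2$. The orthonormalization of Ref. [3], applied on both sides, gives

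$$
|0\rangle=\psi_0,\qquad |{\pm n}\rangle=\tfrac{2}{\sqrt3}\,t_n\psi_{\pm n}.
$$

In $\psi_{\pm(n+1)}$, the outer spin of rung $n$ and the inner spin of rung $n+1$ form a singlet. Together with $\mathbf L_n\cdot\mathbf S_n^{\rm out}=t_n$ and $T_n\psi_{\pm(n+1)}=0$, this gives

$$
\mathbf L_n\!\cdot\!\mathbf D_{n+1}|{\pm(n+1)}\rangle=-|{\pm n}\rangle,\qquad
t_{n+1}T_n|{\pm(n+1)}\rangle=-\tfrac14\mathbf L_n\!\cdot\!\mathbf D_{n+1}|{\pm n}\rangle .\tag{6}
$$

Hence $\langle T_n\rangle=1$ and $\langle T_{n-1}\rangle=1/4$ in $|{\pm n}\rangle$, and the other triangles annihilate this state. The operator $\tilde H=H_0-3(p+q)/4$ is tridiagonal in this basis. Its diagonal elements are

$$
d_0=0,\qquad d_n=\tfrac q2\ \ (n\ge1),\qquad d_{-1}=\tfrac p2+q,\qquad d_{-n}=\tfrac p2+\tfrac{3q}4\ \ (n\ge2).\tag{7}
$$

The elements from $|0\rangle$ to $|1\rangle$ and $|{-1}\rangle$ are $-\sqrt3q/4$ and $-\sqrt3p/4$. The further hopping elements are $-q/2$ on the right and $-p/2$ on the left. The dimerization adds $\delta(3|n|+1)/4$ to $d_n$ for $n\neq0$.

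For $N\to\infty$, the eigenvalue equation on each side is the recursion relation of the Bessel function, as for any tight-binding particle in a uniform field. The decaying solutions are $c_{\pm n}\propto \mathrm J_{n+\nu_\pm}(x_\pm)$, where

$$
x_+=\frac{4q}{3\delta},\quad \nu_+=\frac13+\frac{2q-4E}{3\delta},\qquad x_-=\frac{4p}{3\delta},\quad \nu_-=\frac13+\frac{2p+3q-4E}{3\delta}.
$$

Matching them at $|0\rangle$ determines the energy:

$$
-E=\frac{3q}{8}z_++\frac{3p^2/4}{q+2p/z_-},\qquad z_\pm=\frac{\mathrm J_{\nu_\pm+1}(x_\pm)}{\mathrm J_{\nu_\pm}(x_\pm)} .\tag{8}
$$

At $\delta=0$, the same equation holds with $c_{\pm n}\propto z_\pm^n$, $0<z_\pm\le1$, and

$$
z_++z_+^{-1}=1-\frac{2E}{q},\qquad z_-+z_-^{-1}=1+\frac{3q-4E}{2p}.
$$

The two bands start at $-q/2$ and $3q/4-p/2$, and these edges cross at $r\equiv p/q=5/2$. The right-hand side of Eq. (8) increases with $E$ below the bands. A bound state therefore exists exactly when it exceeds $-E$ at the lower edge. This condition reads

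$$
\begin{aligned}
&\frac1a\equiv\frac13-\frac{r^2}{3+r-rz_-}<0, && z_-+z_-^{-1}=1+\frac5{2r} && (r\le 5/2),\\
&r-\frac92-\frac{3}{2+4r}<3z_+, && z_++z_+^{-1}=r-\frac12 && (r\ge 5/2).
\end{aligned}\tag{9}
$$

Each condition is monotonic in $r$. They give $r_1<r<r_2$, with $r_1\simeq1.115$ and $r_2\simeq5.286$.

The power law is recovered outside this interval. For $r<r_1$, we insert into Eq. (8) the turning-point form $\mathrm J_\nu(x)\simeq\theta\,\mathrm{Ai}(\theta(\nu-x))$, where $\theta=(2/x)^{1/3}$. Then $z_+\to1+1/a$ as $\delta\to0$, so the amplitudes extrapolate to zero at $n=-a$:

$$
c_n\propto \mathrm{Ai}\big(\theta(n+a)-2.338\big),\qquad \theta=(3\delta/2J_0)^{1/3}.\tag{10}
$$

Thus $a$ in Eq. (9) is the limiting phase shift. It equals $3(5+\sqrt{33})/2\simeq16.1$ at the Majumdar-Ghosh point and diverges at $r_1$.

For $r>r_2$, the Airy state lies on the opposite side of the impurity, with $\theta=(3\delta/2J_1)^{1/3}$. The inverse mass is therefore $J_0$ in the first case and $J_1$ in the second. The value $(J_0+J_1)/2$ given by Ref. [4] is their average.

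A bound state in a restricted basis does not prove binding, since the omitted states lower the continuum as well. The rest of the paper proves Eq. (3) in the full space.

We first need a better trial state, and we add two families to the basis. Let $U_\pm=-(2/\sqrt3)\,\mathbf S_1\cdot\mathbf D_1$, with $\mathbf D_1$ taken on the right or on the left. On states in which that rung is a singlet, $U_\pm$ is an isometry with $U_\pm^\dagger\mathbf S_1U_\pm=-\mathbf S_1/3$. We have $|{\pm1}\rangle=U_\pm|0\rangle$, and $H_0$ contains the terms $-\sqrt3(qU_++pU_-)/4$.

The first family is $|{\pm n'}\rangle=U_\mp|{\pm n}\rangle$. Its hopping elements are those of $|{\pm n}\rangle$. Its diagonal elements are $d_{\pm n}+d_{\mp1}-\frac43V_\pm$, where $V_\pm$ is the exchange energy of spin 1 with the side $\pm$ in $|{\pm n}\rangle$. For $n\ge2$, $V_+=-3(p+q)/4$ and $V_-=-3p/4$.

The two members with $n=1$ have overlap $-1/3$. We keep only $|g\rangle=(3|1'\rangle+|{-1'}\rangle)/\sqrt8$, for which $\langle g|1'\rangle=\sqrt8/3$ and $\langle g|{-1'}\rangle=0$. In this state $\langle\mathbf S_1\cdot\mathbf L_1\rangle$ is $1/2$ for the right rung and $-5/6$ for the left rung.

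The second family lies on the left. For $n\ge2$, let

$$
|b_n\rangle=-\tfrac1{\sqrt2}\,\mathbf L_{n-1}\cdot\mathbf D_n|{-(n-1)}\rangle,\qquad |f_n\rangle=\sqrt2\,|b_n\rangle-|{-n}\rangle .
$$

By Eq. (6), $|f_n\rangle$ is normalized and orthogonal to $|{-n}\rangle$. Also $\mathbf L_{n-1}\cdot\mathbf D_n|f_n\rangle=-|{-(n-1)}\rangle$, so different $|f_n\rangle$ are not coupled.

In $|b_n\rangle$ the last triplet has been replaced by $tt_1$, which halves $\mathbf L_{n-1}$ in expectation values. Each of $T'_n$, $T'_{n-1}$ and $T_{n-2}$ then has expectation $1/2$ in $|b_n\rangle$. These operators annihilate $|{-n}\rangle$, so each has expectation 1 in $|f_n\rangle$. For $n=2$, $t_{-1,1}$ takes the place of $T_{n-2}$. The remaining contributions in $|f_n\rangle$ are $\langle T_n\rangle=1$, $\langle T_{n-1}\rangle=1/4$ and $\langle t_{12}\rangle=\langle t_{-2,-1}\rangle=3/4$.

The enlarged basis is orthonormal. The new elements of $\tilde H$ are as follows.

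| State | Diagonal element | Off-diagonal elements |
|---|---|---|
| $n'$, $n\ge2$ | $3p/2+5q/2$ | $-\sqrt3p/4$ to $n$; $-q/2$ to $(n+1)'$ |
| $-n'$, $n\ge2$ | $3p/2+5q/4$ | $-\sqrt3q/4$ to $-n$; $-p/2$ to $-(n+1)'$ |
| $g$ | $25p/12+9q/4$ | $-p/\sqrt6$ to $1$; $-\sqrt2q/3$ to $2'$ |
| $f_2$ | $3p/2+7q/4$ | $-p/2$ to $-1$; $(p+q)/4$ to $-2$ |
| $f_n$, $n\ge3$ | $3p/2+11q/4$ | $-p/2$ to $-(n-1)$; $p/4$ to $-n$ |

We take

$$
\Phi=\frac{10\sqrt3}{9}|0\rangle+\sum_{n\ne0}\left(\tfrac23\right)^{|n|-1}|n\rangle+\frac{\sqrt6}{20}|g\rangle+\sum_{n\ge2}\left(\tfrac23\right)^{n-1}\left[\frac{\sqrt3}{10}|n'\rangle+\frac{\sqrt3}{16}|{-n'}\rangle+\frac16|f_n\rangle\right].
$$

The geometric sums give

$$
\|\Phi\|^2=\frac{100}{27}+\frac{18}5+\frac3{200}+\frac45\left(\frac3{100}+\frac3{256}+\frac1{36}\right)=7.37430\ldots
$$

The contributions to $\langle\Phi|\tilde H|\Phi\rangle$ are $-(59p+11q)/30$ from the dimer states, $-0.14494p+0.00114q$ from the first family, and $-0.1p+0.08580q$ from the second. Hence

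$$
\langle H_0\rangle_\Phi<E_{\rm tr}\equiv0.4501\,p+0.7121\,q,\qquad \langle\mathcal N\rangle_\Phi\le\langle X_++X_-\rangle_\Phi<0.91 .\tag{11}
$$

Both strict inequalities survive a truncation at large $N$. The ground-state energy is thus at most $E_{\rm tr}+\delta$ for $N\ge N_0$, with $N_0$ independent of $\delta$.

We now turn to lower bounds, starting with the energy of a soliton. Let $\Psi_n$ be the component of a state $\Psi$ with level $n$ on one side, and define

$$
\mathcal E_n=u\langle\Psi_n+\Psi_{n+1}|T_n|\Psi_n+\Psi_{n+1}\rangle+\langle\Psi_{n+1}|vT'_{n+1}+v'T'_n|\Psi_{n+1}\rangle ,
$$

where $v'$ is $v$ or $0$. For every $y>0$, we claim that

$$
\mathcal E_n+y\|\Psi_{n+1}\|^2\ge w\|\Psi_n\|^2,\qquad
w=u-\frac{u^2}{u+2y+\dfrac{vy}{v+y}+\dfrac{v'y}{v'+y}} .\tag{12}
$$

This is a five-spin inequality for the rungs $n$ and $n+1$ and the spin before them. The component $\Psi_n$ is of the type $ts$, and $\Psi_{n+1}$ consists of $st$ and $tt_J$. By Eqs. (4) and (5), the terms act as follows, up to the signs of off-diagonal elements.

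- $T_n$ on $(ts,tt_1)$ and $T'_{n+1}$ on $(st,tt_1)$ both have diagonal elements $(1,\frac12)$ and off-diagonal element $1/\sqrt2$. Both vanish on $tt_0$ and equal $3/2$ on $tt_2$.
- For five-spin total spin 1/2, $T'_n$ acts on $(tt_0,tt_1)$ by the same matrix.
- For total spin 3/2, $T'_n$ acts on $(tt_2,tt_1)$ with diagonal elements $(\frac14,\frac54)$ and off-diagonal element $\sqrt5/4$.

The diagonal elements of $T'_n$ follow from the projection theorem. The off-diagonal ones follow because $\frac23T'_n$ is a projector. The sector of total spin 5/2 contains no $ts$ state and is non-negative.

Every other state couples only to $tt_1$, so we can eliminate $st$ and $tt_0$ by completing squares. For total spin 1/2, the coefficient of $tt_1$ becomes

$$
\frac u2+y+\frac{vy}{2(v+y)}+\frac{v'y}{2(v'+y)} .
$$

For total spin 3/2 we eliminate $tt_2$, whose diagonal element is at least $7v'/4$. The last term is then replaced by a number of at least $5v'/4-5v'/28\ge v'/2$, so the coefficient is no smaller. Eliminating $tt_1$ proves Eq. (12).

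The operator $T'_n$ conserves the level, and $T_n$ mixes only the levels $n$ and $n+1$. The forms $\mathcal E_n$ therefore use distinct non-negative parts of the energy, and they may be added:

$$
\sum_{m\ge n}\mathcal E_m\ge w\|\Psi_n\|^2+(w-y)\sum_{m>n}\|\Psi_m\|^2 .\tag{13}
$$

We take $v'=v$ unless stated otherwise. Let $\Delta_p$ be the value of $w-y$ for $(u,v,y)=(p,q,p/5)$, and let $\Delta_q$ be its value for $(q,p,q/4)$. These are lower bounds for the energies of the two kinds of soliton.

Next we bound the energy of the impurity. Let $e_{\alpha\beta}$ be the infimum of $H_0$ over states which end in the singlet pattern $\alpha$ on the left and $\beta$ on the right. We will show that

$$
e_{BB}\ge e_B,\qquad e_{\alpha\beta}\ge e_A\quad\text{for all }\alpha,\beta,\tag{14}
$$

with the numbers $e_A<e_B$ listed in the table below.

We use the reflection-positivity results of Lieb and Schupp [11]. Let two finite Heisenberg systems $K$ and $K'$ be joined by one antiferromagnetic bond, and let $e(K,K')$ be the ground-state energy. Then $2e(K,K')\ge e(K,K)+e(K',K')$, and the mirror-symmetric system $(K,K)$ has a singlet ground state. It is therefore enough to bound $e_{AA}$ and $e_{BB}$.

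We also need the four-spin operator $\lambda t_{-2,-1}+p\,t_{-1,1}+\lambda' t_{12}$ with $\lambda,\lambda'>0$. Its ground state is a singlet [12]. The $2\times2$ singlet block gives the energy $F(\lambda+\lambda')$, where

$$
F(s)=\tfrac12\left(s+p-\sqrt{s^2-sp+p^2}\right).
$$

For pattern A, we apply Eq. (13) with $n=1$ and $y=q/2$. We call the resulting values $w_A$ and $\epsilon_A=w_A-q/2$. Keeping the unused terms next to the impurity, we obtain

$$
K\ge\big[q\,t_{12}+p\,h_{123}+w_At_{23}\big]_{\le1}\oplus\big[q\,t_{12}+\epsilon_A\big]_{\ge2},\tag{15}
$$

where the subscripts give the levels. The central bond does not mix these blocks. Two second blocks give $F(2q)+2\epsilon_A$, and the mixed case is covered by reflection positivity.

Two first blocks form a six-spin problem, of which we need only the singlet sector. Regard $(-1,1)$ as a central rung, so that $\mathbf S_{\pm1}=(\mathbf L_0\pm\mathbf D_0)/2$. With $\mu=p+w_A$, the first block of Eq. (15) equals

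$$
\tfrac{3q}{4}+\mu\,t_{23}+\mathbf S_1\cdot\left[(p+\tfrac q2)\mathbf L_1+\tfrac q2\mathbf D_1\right].
$$

Here and below, we replace every off-diagonal contribution by minus its modulus. This cannot raise the lowest eigenvalue, and the lowest eigenvector can then be chosen mirror symmetric. In the basis $sss$, $(stt+tts)/\sqrt2$, $ttt$, $tst$, Eq. (4) gives

$$
M_A=\frac{3q}2+\begin{pmatrix}
0&-\frac{\sqrt6}4q&0&0\\
&\mu-\frac q2&-\frac q2&-\frac{\sqrt2}4q\\
&&2\mu-\frac q2&-\sqrt2\,(p+\frac q2)\\
&&&2\mu\end{pmatrix},\tag{16}
$$

where only the upper triangle is shown.

For pattern B, we apply Eq. (13) with $n=2$ and $y=q$. This gives $w_B=3pq/(p+3q)$, $\epsilon_B=w_B-q$, and

$$
K\ge\big[q\,t_{12}+p\,h_{123}+q\,h_{234}+w_Bt_{34}\big]_{\le2}\oplus\big[q\,t_{12}+\epsilon_B\big]_{\ge3}.\tag{17}
$$

One more use of Eq. (12), with $n=1$, $v'=0$ and $y=q$, gives

$$
K\ge\big[(q+w')\,t_{12}\big]_{\le1}\oplus\big[q\,t_{12}+\epsilon_B\big]_{\ge2},\qquad w'=\frac{5pq}{2p+5q}.\tag{18}
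$$

Each $K_\pm$ commutes with the level of the other side. We use Eq. (17) when the other level is at most 1, and Eq. (18) otherwise. The resulting operator splits into three kinds of block.

- Both levels are at least 2. The energy is at least $F(2q)+2\epsilon_B$.
- One level is at least 3 and the other is at most 1. The energy is at least $F(2q+w')+\epsilon_B$.
- One level is at most 2 and the other is at most 1.

Every finite mirror-symmetric chain has a singlet ground state, so only the singlets of the last block are needed. They are $(ss;ss)$, $(ts;ts)$, $(tt_1;ts)$, $(st;ts)$, $(tt_0;ss)$ and their mirror images, where the semicolon separates the two sides. The symmetric combinations give

$$
M_B=\frac{3p}4+\begin{pmatrix}
0&-\frac{\sqrt3}4p&0&0&0\\
&\frac{3p}2+2q&-p&0&0\\
&&\frac p4+\frac{5q}2+w_B+w'&-\frac{\sqrt2}4(p+2q)&-\frac{\sqrt2}4p\\
&&&2q+w_B+w'&-\frac p4\\
&&&&q+w_B\end{pmatrix}.\tag{19}
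$$

The table evaluates these expressions at the two ends of our interval. The pivots are those of Gaussian elimination starting from the last row.

| | $(q,p)=(2,5)$ | $(q,p)=(3,7)$ |
|---|---|---|
| $\Delta_p,\ \Delta_q$ (rounded down) | 1, 0.476 | 1.415, 0.712 |
| $w_A,\ w_B,\ w'$ | 22/17, 30/11, 5/2 | 31/16, 63/16, 105/29 |
| $e_A,\ e_B$ | 2.71, 3.25 | 4, 4.585 |
| Pivots of $M_A-e_A$ | 12.878, 6.287, 5.204, 0.0017 | 18.375, 9.011, 7.342, 0.040 |
| Pivots of $M_B-e_B$ | 5.227, 9.428, 10.001, 9.500, 0.0066 | 7.603, 13.820, 14.737, 13.840, 0.0012 |
| $F(2q)+2\epsilon_A$ | $>2.79$ | $>4.09$ |
| $F(2q)+2\epsilon_B$ | $>3.66$ | $>5.09$ |
| $F(2q+w')+\epsilon_B$ | $>3.52$ | $>4.94$ |
| $E_{\rm th}\equiv\min(e_A+\Delta_p,\ e_B+\Delta_q)$ | 3.71 | 5.297 |
| $E_{\rm tr}$ | 3.6747 | 5.287 |

All pivots are positive, and the other blocks lie above $e_A$ or $e_B$ as required. This proves Eq. (14).

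We now show that $E_{\rm th}$ lies below the continuum. Precisely, *for every $\varepsilon>0$ there is an $R$ such that*

$$
\langle\Psi|H_0|\Psi\rangle\ge(E_{\rm th}-\varepsilon)\|\Psi\|^2\quad\text{for all }\Psi\text{ with }X>R .\tag{20}
$$

Let $\Psi$ be normalized. We may assume that its energy is at most $E_{\rm th}$. Fix a large even $\ell$, and consider the windows $\{k\ell+1,\dots,(k+1)\ell\}$ for $k=1,\dots,M$, together with their mirror images. Choose $R$ beyond all of them.

For some $k$, the triangles inside the two windows carry an energy of at most $E_{\rm th}/M$. Let $G$ project onto their common kernel. Then $\|(1-G)\Psi\|\le C_\ell M^{-1/2}$, with $C_\ell$ independent of $k$ and $\Psi$. Terms of $H_0$ which do not touch these windows are non-negative and commute with $G$. The number of other terms depends only on $\ell$. Therefore

$$
\langle\Psi|H_0|\Psi\rangle\ge\langle G\Psi|H_0|G\Psi\rangle-C'_\ell M^{-1/2}.
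$$

The kernel of the triangles in a window is spanned by the two nearest-neighbor singlet patterns, with arbitrary states of the unpaired end spins [13]. Thus $G\Psi=\sum_{\alpha\beta}\Psi_{\alpha\beta}$, where $\Psi_{\alpha\beta}$ has pattern $\alpha$ in the left window and $\beta$ in the right one. This decomposition acts only on the windows, so each component still has $X>R$.

Call a window without two sites at each end its core. Let $\Pi_A$ and $\Pi_B$ project onto the two singlet patterns in a core. They satisfy $\|\Pi_A\Pi_B\|=\eta\equiv2^{3-\ell/2}$. Every term of $H_0$ either annihilates all $\Psi_{\alpha\beta}$ or commutes with these projectors. The Schwarz inequality, applied for each window, then gives

$$
\|G\Psi\|^2\le(1+\eta)^2\sum\|\Psi_{\alpha\beta}\|^2,\qquad
\langle G\Psi|H_0|G\Psi\rangle\ge(1-\eta)^2\sum\langle\Psi_{\alpha\beta}|H_0|\Psi_{\alpha\beta}\rangle .
$$

We divide the energy of a normalized component into an inner and an outer part. The inner part consists of the terms which contain a site between the two windows. It does not change if we continue the window patterns outward to infinity, so it is at least $e_{\alpha\beta}$. For the outer part we use Eq. (13), with $n$ the first $J_2$ rung of a core. There are three cases.

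- If $\alpha=A$, the left levels below $n$ have a weight of at most $\eta^2$. The total energy is at least $e_A+(1-\eta^2)\Delta_p$.
- If $\alpha=\beta=B$, the same holds on the right. The total energy is at least $e_B+(1-\eta^2)\Delta_q$.
- If $\alpha=B$ and $\beta=A$, both windows have singlets on the $J_2$ bonds, and there is a triplet beyond at least one of them. On the left, Eq. (13) gives $\Delta_p$ times the probability of such a triplet. On the right, we apply Eq. (12) in the reverse direction, defining the level by the innermost triplet beyond the window. The reversal interchanges $u$ and $v$, so the sum again gives $\Delta_p$ times the probability. The total energy is at least $e_A+\Delta_p$.

Taking $\ell$ large and then $M$ large proves Eq. (20) at both end points.

Equations (11) and (20) are linear in $(q,p)$. They therefore extend to all positive combinations of the two end points, with $E_{\rm th}$ combined linearly. The margin $E_b=E_{\rm th}-E_{\rm tr}$ is at least $0.001J_3$ throughout $7/3\le p/q\le5/2$, and at least $0.005J_3$ at $p/q=5/2$.

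Finally, we convert this margin into exponential decay by the weight method of Agmon [14]. The Hamiltonian changes $X$ by at most one. By Eq. (4), its raising part has a norm of at most $\Lambda=\sqrt{(p^2+q^2)/2}<0.545J_3$. Let $\Psi$ be a normalized ground state of energy $E$ for $N\ge N_0$, and put $\Psi^\kappa=e^{\kappa X}\Psi$. The real part of $\langle\Psi|e^{2\kappa X}(\mathcal H-E)|\Psi\rangle=0$ gives

$$
\langle\Psi^\kappa|\mathcal H-E|\Psi^\kappa\rangle\le2\Lambda(\cosh\kappa-1)\|\Psi^\kappa\|^2 .
$$

Split $\Psi^\kappa$ into $\Psi_<$ with $X\le R$ and $\Psi_>$ with $X>R$. The form $\mathcal H-E$ is non-negative on $\Psi_<$. On $\Psi_>$ it is at least $E_b-\varepsilon$, because $\mathcal N\ge1$ there and $E\le E_{\rm tr}+\delta$. The cross term involves only $X=R$ and $X=R+1$. Hence

$$
\big[E_b-\varepsilon-2\Lambda(\cosh\kappa-1)\big]\|\Psi_>\|^2\le2\Lambda e^{2\kappa R}\left(e^\kappa+\cosh\kappa-1\right).\tag{21}
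$$

For small $\varepsilon$, the bracket is positive at $\kappa=1/24$. It is also positive at $\kappa=1/11$ when $p/q=5/2$. Neither the bracket nor the right-hand side depends on $N$ or $\delta$. Chains with $N<N_0$ have bounded $X$. This completes the proof of Eq. (3).

In summary, we have proved that the localization length of a soliton stays finite as the bond-dimerization vanishes, for $J_3=J_0+J_1$ and $7/3\le J_1/J_0\le5/2$. The origin of the gap is therefore not enough to decide whether an impurity carries a localized moment. The binding occurs where the solitons on the two sides of the impurity have comparable energies, so that the free spin gains energy by resonating through the surviving bond.

In the dimer basis, Eq. (8) describes the whole crossover between this bound state and the Airy state, and Eq. (9) gives the limits of the power law. The end points $1.115$ and $5.286$ and the phase shift are exact only within that basis. Our proof does not locate the true end points, and it does not cover $J_0=J_1$ or the incommensurate phase. These cases, and the interaction between bound solitons at a finite impurity concentration, remain open.

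---

[1] M. Azuma *et al.*, Phys. Rev. B **55**, R8658 (1997); M. Hase *et al.*, Phys. Rev. Lett. **71**, 4059 (1993).

[2] I. Affleck, cond-mat/9705127; E. Sørensen, I. Affleck, D. Augier, and D. Poilblanc, Phys. Rev. B **58**, R14701 (1998).

[3] G. S. Uhrig, F. Schönfeld, M. Laukamp, and E. Dagotto, Eur. Phys. J. B **7**, 67 (1999), cond-mat/9805245.

[4] T. Nakamura, cond-mat/9809292.

[5] B. S. Shastry and B. Sutherland, Phys. Rev. Lett. **47**, 964 (1981).

[6] R. L. Doretto and M. Vojta, Phys. Rev. B **80**, 024411 (2009), arXiv:0904.0123.

[7] A. Lavarélo and G. Roux, Eur. Phys. J. B **87**, 229 (2014), arXiv:1407.3062.

[8] D. Augier, P. Hansen, D. Poilblanc, J. Riera, and E. Sørensen, cond-mat/9807265; P. Hansen, D. Augier, J. Riera, and D. Poilblanc, Phys. Rev. B **59**, 13557 (1999).

[9] B. Normand and F. Mila, Phys. Rev. B **65**, 104411 (2002), cond-mat/0109095.

[10] S. Chen, H. Büttner, and J. Voit, cond-mat/0106651 and cond-mat/0201004.

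[11] E. H. Lieb and P. Schupp, math-ph/9910037; P. Schupp, math-ph/0206021. The inequality for unequal halves is restated in J. Wojtkiewicz and R. Skolasiński, arXiv:1410.5322, Eq. (8).

[12] E. H. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[13] W. J. Caspers, K. M. Emmett, and W. Magnus, J. Phys. A **17**, 2687 (1984); I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
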